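\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}

\begin{document}
\title{Motivic cohomology of Frobenius kernels at torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
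\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a field of characteristic $p>0$, with Frobenius kernels $G_{(r)}$. We find all triples $(G,p,r)$ for which the mod $p$ motivic cohomology ring of $BG_{(r)}$ is the tensor product of those of $BG$ and $G$. This happens exactly when $\pi_1(G)$ has no element of order $p^r$ and, in case $p^r=2$, no simple factor of $G$ has type $\tE_7$ or $\tE_8$. This extends a theorem of Primozic from non-torsion primes to its largest possible range.
\end{abstract}

\section*{Introduction}

Let $G$ be a split reductive group over a field $k$ of characteristic $p>0$, and let $G_{(r)}$ be the kernel of the $r$th power of Frobenius. We write $H(-)=H^*(-,\Fp(*))$ for mod $p$ motivic cohomology, $\Ch(-)=CH^*(-)/p$, and $BG$ for the geometric classifying space \cite{Tot,MV}. The isomorphism $G/G_{(r)}\cong G$ gives a fibration
$$G\to BG_{(r)}\to BG.$$
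For $G=\mathbb{G}_m$, the cohomology of $B\mu_p$ is that of the product of base and fiber \cite[Theorem 6.10]{Voe}. Primozic \cite{Pri} proved that, if $k$ is perfect and $p$ is not a torsion prime of $G$, then
$$H(BG_{(r)})\cong \Ch(BG)\otimes H(G)$$
as $\Ch(BG)$-modules, and as rings if $p>2$. His proof uses Krishna's Eilenberg--Moore spectral sequence \cite{Kri}, in a form which is available only after the torsion index is inverted. It therefore leaves out $PGL_n$ for $p\mid n$, almost all orthogonal and spin groups for $p=2$, and the exceptional groups in small characteristic.

Under Primozic's hypotheses $H(BG)=\Ch(BG)$ and $H(k)=\Fp$. In general the formula to ask for is
\begin{equation}\label{formula}
H(BG_{(r)})\cong H(BG)\otimes_{H(k)}H(G).
\end{equation}
It does not always hold, and we determine when it does. Let $T\subset B$ be a split maximal torus and a Borel subgroup, and let $\pi_1(G)$ be the quotient of the cocharacter lattice of $T$ by the coroot lattice. The kernel of $\Ch(BT)\to\Ch(G/B)$ is generated by a regular sequence of length $m=\dim T$. Let $d_1,\ldots,d_m$ be its degrees. These are Kac's degrees of basic invariants modulo $p$ \cite{Kac}, and at a non-torsion prime they are the fundamental degrees.

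\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $G$ be a split reductive group over any field $k$ of characteristic $p>0$, and let $r\geq1$. The following are equivalent.
\begin{enumerate}
\item There is an isomorphism \eqref{formula} of bigraded $H(BG)$-algebras.
\item The group $\pi_1(G)$ has no element of order $p^r$, and if $p^r=2$, then $G$ has no simple factor of type $\tE_7$ or $\tE_8$.
\end{enumerate}
When they hold,
$$H(BG_{(r)})\cong H(BG)\otimes\Ch(G)\otimes\bigwedge\nolimits^*(g_1,\ldots,g_m)$$
as $H(BG)$-algebras, where $g_i$ has degree $2d_i-1$ and weight $d_i$.
\end{theorem}

For a simple simply connected group, then, \eqref{formula} holds for all $p$ and $r$, apart from the first Frobenius kernels of $\tE_7$ and $\tE_8$ in characteristic $2$. For $PGL_n$ it holds if and only if $p^r\nmid n$. At non-torsion primes, the theorem adds to \cite{Pri} the ring structure for $p=2$ and the case of imperfect fields. We do not compute $H(BG)$ itself at torsion primes. We also leave open when \eqref{formula} holds merely as modules if $\pi_1(G)$ has an element of order $p^r$.

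We regard $BG_{(r)}\to BG$ as the pullback of the universal torsor by the $r$th power of Frobenius, and study its flag bundle. The first step is Theorem \ref{splitting}: if $r\geq1$ and $p^r$ kills the $p$-primary torsion of $\pi_1(G)$, then every $G$-torsor over a field $K$ of characteristic $p$ becomes trivial over an extension of $K^{1/p^r}$ of degree prime to $p$. This gives an additive splitting of the flag bundle, of the kind familiar from \cite{EG,PSZ}. One more Frobenius pullback makes the splitting multiplicative, which settles $r\geq2$.

For $r=1$ there is no Frobenius to spare. We use instead that a morphism whose differential has rank $n$ kills mod $p$ Chow classes of codimension greater than $n$. This is the principle of Bott's vanishing theorem \cite{Bot}; a version modulo $p$ for foliations is given in \cite[Corollary 5.7]{FMST}. The two exceptional cases come from the divisibility by $4$ of the Dynkin indices of $\tE_7$ and $\tE_8$. The passage from the flag bundle to the torsor follows Kac's computation of the cohomology of compact Lie groups \cite{Kac}.

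\section{Motivic cohomology}

Schemes are over $\Fp$ unless another field is mentioned, and a subscript $k$ denotes base change to $k$. The absolute Frobenius is written $F$. It acts on $CH^j$ of a smooth scheme as multiplication by $p^j$.

Let $\nu(j)\subset\Omega^j$ be the sheaf of logarithmic forms. It is a sheaf for the \'etale topology, and its value on a field $K$ is $K^M_j(K)/p$ \cite{BK}. For $X$ smooth over a field of characteristic $p$, there are natural multiplicative isomorphisms \cite[Theorem 8.3]{GL}
$$H^i(X,\Fp(j))\cong H^{i-j}_{\mathrm{Zar}}(X,\nu(j)).$$
The right side is computed by the Gersten complex, whose $c$th term is $\bigoplus_{x\in X^{(c)}}K^M_{j-c}(\Fp(x))/p$ \cite{GS}. See \cite{Ros} for products and push-forwards in this description.

\begin{lemma}\label{square}
Let $X$ be smooth and quasi-projective over $\Fp$. Every $x\in H^{2d-1}(X,\Fp(d))$ satisfies $x^2=0$.
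\end{lemma}
\begin{proof}
By graded commutativity we may assume $p=2$. Represent $x$ by a Gersten cocycle $\sum_a(Z_a,u_a)$, where the rational functions $u_a$ are not squares, and so are transcendental over $\mathbb{F}_2$. Let $\iota$ be the free involution of $M=X\times X\times\mathbb{A}^1$ that exchanges the first two factors and translates the third by $1$. The pullback of $x\times x$ to $M$ is represented by
$$\sum_{a,b}(Z_a\times Z_b\times\mathbb{A}^1,\{u_a,u_b'\}),$$
where a prime refers to the second factor. The terms with $a\neq b$ are exchanged in pairs by $\iota$. For $e=u_a+u_a'$, the Steinberg relation $\{u_a/e,u_a'/e\}=0$ gives
$$\{u_a,u_a'\}=\{u_a,e\}+\{u_a',e\}\pmod 2.$$
Our cocycle is therefore $(1+\iota)\xi$ for some cochain $\xi$.

Let $\varphi:M\to M/\iota$ be the quotient map and put $\mathcal{N}=\varphi_*\nu(2d)/\nu(2d)$, a Zariski sheaf on $M/\iota$. By \'etale descent, the Gersten complex of $M/\iota$ is the invariant part of that of $M$. The quotient complex computes $H^*(M/\iota,\mathcal{N})$, and $\xi$ is a cocycle in it. Thus $x\times x$ lies in the image of
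$$1+\iota:H^*(M/\iota,\mathcal{N})\to H^*(M,\nu(2d)).$$
Now restrict to the diagonal $M_0=X\times\mathbb{A}^1$. As $M_0/\iota\cong X\times\mathbb{A}^1$, homotopy invariance shows that the corresponding sheaf $\mathcal{N}$ on $M_0/\iota$ has no cohomology. Hence $x^2=0$.
\end{proof}

The next lemma is the form of Bott vanishing that we need. It includes a formula in the boundary case $d=n$.

\begin{lemma}\label{bott}
Let $\rho:Y\to Y'$ and $\Phi:Y'\to Y$ be morphisms of smooth varieties whose composites in both orders are $F$. Let $V\subset Y$ be a closed subvariety, let $W=\rho(V)$, and let $p^n$ be the degree of $V$ over $W$. For $\theta\in\Ch^d(Y)$ with $d\geq n$,
$$\Phi^*\theta\cdot[W]=p^{d-n}\rho_*(\theta\cdot[V])\quad\text{in }\Ch(Y').$$
\end{lemma}
\begin{proof}
The maps $\rho$ and $\Phi$ are inverse homeomorphisms. Let $c$ be the codimension of $V$. Multiplication by $[V]$ factors through the local cohomology of $\nu(d+c)$ along $V$. This vanishes below degree $c$, and in degree $c$ it is a subsheaf of the constant sheaf $K^M_d(\Fp(V))/p$ on $V$. So multiplication by $[V]$ is induced by the map from $\nu(d)$ to the Gersten complex that restricts a symbol to the generic point of $V$. The same holds for $W$, and $\rho_*$ is induced by the norm.

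It is thus enough to show that $\Phi^*=p^{d-n}\mathrm{Nm}$ as maps $K_d^M(\Fp(V))\to K^M_d(\Fp(W))$. Followed by $\rho^*$, both are multiplication by $p^d$. Finally $\rho^*$ is injective, because $\mathrm{Nm}\circ\rho^*=p^n$ and the Milnor $K$-groups of a field of characteristic $p$ have no $p$-torsion \cite{Izh}.
\end{proof}

\section{Classifying spaces and flag bundles}

Let $G$ be a split reductive group over $\Fp$, with Weyl group $\cW$ and flag variety $\Fl=G/B$. We approximate $BG$ by $X=U/G$, where $U$ is open in a representation and has a chosen rational point. The complement of $U$ is taken to have codimension larger than all the weights occurring in a given argument.

Put $U_r=U/G_{(r)}$, which approximates $BG_{(r)}$. It is a torsor over $X$ under $G/G_{(r)}\cong G$, and $F^r:U\to U$ identifies it with the pullback of $U$ along $F^r:X\to X$. Let
$$\pi:Y_r=U_r/B\to X$$
be its flag bundle. The fiber over the base point is $\Fl$. We write $\Phi:Y_1\to Y_0$ for the projection lying over $F:X\to X$, and $\rho:Y_0\to Y_1$ for the relative Frobenius. Set
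$$A=\Ch(X),\qquad R_r=\Ch(Y_r),\qquad C=\Ch(\Fl),\qquad S=\mathrm{Sym}(X^*(T))/p=R_0.$$
Chern classes make $R_r$ and $C$ into $S$-algebras, and the structure map $S\to R_1$ is $\Phi^*$. Let $I$ be the kernel of $S\to C$. By \cite{Gro},
$$\Ch(U_r)=R_r/S^{>0}R_r,\qquad \Ch(G)=C/S^{>0}C.$$

For a simple root $\alpha$, push-forward and pullback along the corresponding $\mathbb{P}^1$-fibration define the divided difference $\partial_\alpha$ on the Chow ring of any flag bundle. These operators commute with base change, are linear over the base, and satisfy
\begin{equation}\label{leibniz}
\partial_\alpha(fx)=\partial_\alpha(f)x+s_\alpha(f)\partial_\alpha(x)\qquad(f\in S).
\end{equation}
Their iterates applied to the class of a point span $C$, and no nonzero element of $C^{>0}$ is killed by all of them \cite{Dem}. In particular $I$ is the largest proper homogeneous ideal of $S$ stable under all $\partial_\alpha$.

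The following lemma goes back to Kac and Peterson \cite{Kac,KP}. We include a proof valid for all $p$.

\begin{lemma}\label{kac}
The ring $C$ is free over $S/I$, and $I$ is generated by a homogeneous regular sequence $f_1,\ldots,f_m$.
\end{lemma}
\begin{proof}
Let $M$ be $C$ or $I/I^2$. It is a graded $S/I$-module with operators satisfying \eqref{leibniz}. Order a minimal set of homogeneous generators by degree, and let $M_j$ be generated by the first $j$. Each $\partial_\alpha$ sends the $j$th generator into $M_{j-1}$. So the annihilator of $M_j/M_{j-1}$ is a proper stable ideal containing $I$, and hence equals $I$. Thus $M$ is free. Since $I$ has finite projective dimension, the freeness of $I/I^2$ implies that $I$ is generated by a regular sequence \cite{Vas}. Its length is $m$ because $S/I$ is finite.
\end{proof}

\begin{definition}
We call $Y_r$ split if the restriction $R_r\to C$ is surjective, and multiplicatively split if it has a section as a map of graded $S$-algebras.
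\end{definition}

\begin{lemma}\label{LH}
If the generic fiber of $\pi$ has a closed point of degree prime to $p$, then $Y_r$ is split. Suppose that $Y_r$ is split, and let $y_i\in R_r$ be homogeneous lifts of a basis of $C$.
\begin{enumerate}
\item For every morphism $X'\to X$ with $X'$ smooth over a field, the $y_i$ form a basis of $H(X'\times_XY_r)$ over $H(X')$. Likewise $CH^*(Y_r)_{(p)}$ is free over $CH^*(X)_{(p)}$.
\item An element of $R_r$ killed by all $\partial_\alpha$ lies in $A$. In particular, if $I^{<d}$ maps to zero in $R_r$, then $I^d$ maps into $A$. (Here superscripts on $I$ denote degrees.)
\end{enumerate}
\end{lemma}
\begin{proof}
The closure of the closed point restricts to a nonzero multiple of the point class in $C$. Applying divided differences gives surjectivity.

The relative Schubert classes generate $\Ch(Y_r\times_XY_r)$ over the first factor $R_r$. By Nakayama's lemma so do the $1\times y_i$, and we can write the diagonal as $\sum x_i\times y_i$. After any base change we then have $h=\sum\pi_*(hx_i)y_i$ for every class $h$. The $y_i$ are independent because the matrix $\pi_*(y_iy_j)$ is invertible modulo $A^{>0}$, hence invertible. The same proof works with $\Z_{(p)}$-coefficients.

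For (2), filter $R_r$ by the $A$-submodules generated by the elements of degree at most $j$. The associated graded module is $A\otimes C$, on which $\partial_\alpha$ acts through $C$. The common kernel of the $\partial_\alpha$ there is $A$.
\end{proof}

\begin{corollary}\label{onemore}
If $Y_r$ is split, then $Y_{r+1}$ is multiplicatively split.
\end{corollary}
\begin{proof}
Base change along $F:X\to X$ gives a map of $S$-algebras $R_r\to R_{r+1}$ compatible with restriction to $\Fl$. It kills $A^{>0}$, so it factors through $R_r/A^{>0}R_r=C$.
\end{proof}

We record two facts in low degree. The degree one part of $I$ is $\mathrm{Hom}(\pi_1(G),\Fp)$. If $\pi_1(G)$ has no $p$-torsion, then $S^1\to C^1$ is surjective and $I^1$ consists of characters of $G$. These come from $X$, so
\begin{equation}\label{degone}
\Phi^*(I^1)=0.
\end{equation}
Next let $G$ be simple and simply connected, and let $q$ generate the $\cW$-invariants of $CH^2(BT)$. Over any field, $CH^2(BG)$ is infinite cyclic on a class $c$ that restricts to $n_Gq$, where $n_G$ is the Dynkin index \cite[\S3]{Mer}. We have $n_G=12$ for $\tE_7$ and $n_G=60$ for $\tE_8$ \cite[Part 2]{GMS}. If $Y_1$ is split, then $CH^2(Y_1)_{(p)}$ is torsion-free by Lemma \ref{LH}. Since $n_G\Phi^*q=F^*c=p^2c$, we obtain
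\begin{equation}\label{degtwo}
\Phi^*q=(p^2/n_G)\,c.
\end{equation}

\section{Eilenberg--Moore spectral sequence}

We use the Eilenberg--Moore spectral sequence only for the torus $T$, where no prime has to be inverted. Since we need its products, we construct it from the sheaves $\nu(j)$.

\begin{proposition}\label{EM}
Suppose that $Y_r$ is multiplicatively split. For every field $k$ of characteristic $p$ there is an isomorphism of $H(X_k)$-algebras
$$H(U_{r,k})\cong H(X_k)\otimes\Ch(G)\otimes\bigwedge\nolimits^*(g_1,\ldots,g_m),$$
with $g_i$ of degree $2d_i-1$ and weight $d_i=\deg f_i$. On the fiber it gives $H(G_k)\cong H(k)\otimes\Ch(G)\otimes\bigwedge^*(g_1,\ldots,g_m)$. In particular \eqref{formula} holds.
\end{proposition}
\begin{proof}
By homotopy invariance and Lemma \ref{LH}, we have $H(U_{r,k}/T)=H(X_k)\otimes C$ as $S$-algebras. Let $t_1,\ldots,t_m$ be a basis of $X^*(T)$, and consider the $T$-torsor $\varphi:U_{r,k}\to U_{r,k}/T$. A Zariski local trivialization gives coordinates $z_1,\ldots,z_m$ on the fibers. By the formula for the cohomology of a product with $\mathbb{G}_m$, the higher direct images of $\nu(*)$ vanish, and locally
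$$\varphi_*\nu(*)=\nu(*)\otimes\bigwedge\nolimits^*(\mathrm{dlog}\,z_1,\ldots,\mathrm{dlog}\,z_m).$$
Changes of trivialization alter $\mathrm{dlog}\,z_j$ by a cocycle representing the Chern class of $t_j$. So the filtration by exterior degree is globally defined and multiplicative. It gives a multiplicative spectral sequence converging to $H(U_{r,k})$, whose first page is the Koszul complex of the $t_j$ on $H(X_k)\otimes C$.

Write $f_i=\sum_jh_{ij}t_j$, and let $\bar g_i$ be the Koszul cycle $\sum_jh_{ij}\,\mathrm{dlog}\,z_j$. The algebra $\mathrm{Tor}^S(S/I,\Fp)$ is exterior on the $\bar g_i$ \cite{Tat}. By Lemma \ref{kac}, the second page is
$$H(X_k)\otimes\mathrm{Tor}^S(C,\Fp)=H(X_k)\otimes\Ch(G)\otimes\bigwedge\nolimits^*(\bar g_1,\ldots,\bar g_m).$$
Later differentials lower the exterior degree by at least two. They vanish on generators, so the spectral sequence degenerates.

The part of exterior degree zero is a subring of $H(U_{r,k})$. Choose representatives $g_i$ of the $\bar g_i$ defined over $\Fp$. They anticommute, and $g_i^2=0$ by Lemma \ref{square}. We obtain a homomorphism of algebras that is bijective on associated graded modules. The same argument applies to the fiber, compatibly with restriction.
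\end{proof}

\section{Frobenius pullback of torsors}

In this section $K$ is a field of characteristic $p$ whose absolute Galois group is pro-$p$. Every field of characteristic $p$ has such an extension that is a union of finite separable extensions of degree prime to $p$. Pulling back by $F^r$ is the same as extending scalars to $K^{1/p^r}\cong K$. On the Brauer group, which is $p$-primary, it is multiplication by $p^r$. A central simple $K$-algebra of degree $p$ is cyclic, so it is split by $K(b^{1/p})$ for some $b\in K$.

A $G$-torsor over $K$ is trivial if and only if its flag variety has a rational point, that is, if and only if the twisted adjoint group is split. This always holds when $p$ is not a torsion prime \cite{Gro}. Since the twisted group has a maximal torus, every torsor reduces to the preimage in $N_G(T)$ of a Sylow $p$-subgroup of $\cW$. Hence it reduces to any reductive subgroup containing $T$ whose Weyl group has index prime to $p$. We use the following closed subsystems, listed with the index of their Weyl groups.
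\begin{equation}\label{table}
\begin{array}{ll}
p=2:&\tG_2\supset2\tA_1\ (3),\quad \tE_6\supset\tD_5\ (27),\quad \tE_7\supset\tD_6+\tA_1\ (63),\quad \tE_8\supset\tD_8\ (135);\\
p=3:&\tF_4\supset2\tA_2\ (32),\quad \tE_7\supset\tE_6\ (56),\quad \tE_8\supset\tE_6+\tA_2\ (2240);\\
p=5:&\tE_8\supset2\tA_4\ (48384).
\end{array}
\end{equation}

\begin{theorem}\label{splitting}
Let $r\geq1$, and suppose that $p^r$ kills the $p$-primary torsion of $\pi_1(G)$. Then every $G$-torsor over $K$ becomes trivial over $K^{1/p^r}$. Consequently $Y_r$ is split.
\end{theorem}
\begin{proof}
The last assertion follows from the first and Lemma \ref{LH}. The Tits algebras of a torsor define a homomorphism from the weight lattice to $\mathrm{Br}(K)$ that vanishes on the image of $X^*(T)$ \cite{Tit}. The quotient by this image is dual to the torsion of $\pi_1(G)$, so the Tits algebras are killed by $p^r$. We show that each simple factor of the twisted adjoint group splits over $K^{1/p^r}$, by induction on the semisimple rank. We may assume that $p$ is a torsion prime of that adjoint factor. For the classical groups we use the descriptions in \cite{KMRT}.

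An inner form of type $\tA$ or $\tC$ is split as soon as its Tits algebras are. In type $\tB$ we have $p=2$. A nondegenerate quadratic form of odd dimension is similar to
$$z^2+\sum(a_ix_i^2+x_iy_i+b_iy_i^2)=\Bigl(z+\sum(\sqrt{a_i}\,x_i+\sqrt{b_i}\,y_i)\Bigr)^2+\sum x_iy_i,$$
so it splits over $K^{1/2}$. In type $\tD_l$ with $l$ odd, again $p=2$. The class of the underlying algebra is twice a Tits class, so it vanishes over $K^{1/2^{r-1}}$. Over that field the group belongs to a quadratic form of dimension $2l$ with trivial Arf invariant. Over $K^{1/2^r}$ a nondegenerate subform of dimension $2l-1$ splits, and the form becomes hyperbolic.

For $(\tE_6,2)$ and $(\tE_7,3)$, the adjoint torsor lifts to the simply connected group, whose center has order prime to $p$. By \eqref{table} it reduces to a proper Levi subgroup. This has torsion-free fundamental group, and induction applies.

The remaining cases are $\tD_{2s},\tG_2,\tF_4,\tE_7,\tE_8$ for $p=2$; $\tF_4,\tE_6,\tE_8$ for $p=3$; and $\tE_8$ for $p=5$. In each of them, a Sylow $p$-subgroup of $\cW$ preserves a closed subsystem $\Sigma$ of full rank all of whose components have type $\tA_{p-1}$. Indeed, the subsystem $\{\pm e_{2i-1}\pm e_{2i}\}$ of $\tD_{2s}$ has $1\cdot3\cdots(2s-1)$ conjugates, the long roots of $\tF_4$ contain three subsystems $4\tA_1$, and $\tE_6$ contains forty subsystems $3\tA_2$. The other cases follow from these and \eqref{table}.

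We may now take $G$ simple and adjoint. Let $M\subset G$ be the semisimple subgroup with root system $\Sigma$. Its simply connected cover $\widetilde M$ is a product of copies of $SL_p$. As $T(\Fp)$ has order prime to $p$, the Sylow subgroup lifts isomorphically to a subgroup $\Gamma\subset N_G(T)(\Fp)$. Our torsor is induced from $M\rtimes\Gamma$. Frobenius kills the center of $\widetilde M$ and fixes $\Gamma$, so the Frobenius of $M\rtimes\Gamma$ factors through $\widetilde M\rtimes\Gamma$. The Frobenius pullback of the torsor is therefore induced from $\widetilde M\rtimes\Gamma$.

The number of $\Fp$-points of a flag variety is $1$ modulo $p$. Hence $\Gamma$ normalizes a Borel subgroup of $\widetilde M$, and lies in a Borel subgroup of $G$. The twist of $\widetilde M$ by any $\Gamma$-torsor over $K$ is thus quasi-split. It has no unitary factors, because $SL_2$ has no outer automorphism and, for odd $p$, there are no quadratic extensions. So it is a product of Weil restrictions of $SL_p$ and has trivial $H^1$. It follows that every $\widetilde M\rtimes\Gamma$-torsor over $K$ reduces to $\Gamma$. The induced $G$-torsor reduces to a Borel subgroup and is trivial.
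\end{proof}

For exceptional groups we also need to count the $p$th roots.

\begin{proposition}\label{roots}
Let $G$ be simple and simply connected. If $(G,p)$ is one of
$$(\tG_2,2),\ (\tF_4,2),\ (\tE_6,2),\ (\tF_4,3),\ (\tE_6,3),\ (\tE_7,3),\ (\tE_8,5),$$
then each $G$-torsor over $K$ is trivialized by adjoining the $p$th root of one element of $K$. For $(\tE_8,3)$, the cube roots of four elements of $K$ suffice.
\end{proposition}
\begin{proof}
For $(\tG_2,2)$, $(\tF_4,3)$ and $(\tE_8,5)$, the torsor reduces to $(SL_p\times SL_p)/\mu_p$ by \eqref{table}. The obstruction to lifting it to $SL_p\times SL_p$ is the class of an algebra of degree $p$, which one root kills.

For $(\tF_4,2)$, the associated Albert algebra is reduced, since $K$ has no cubic extension. It splits when its coordinate octonion algebra does \cite{GPR}, and for that it suffices to split a quaternion subalgebra.

The group $\tE_6$ has an open orbit in $\mathbb{P}^{26}$ with stabilizer $\tF_4\times\mu_3$, where $\mu_3$ is the center. Every torsor reduces to this stabilizer \cite[\S9]{Gar}, so both cases for $\tE_6$ follow from those for $\tF_4$. For $(\tE_7,3)$, the torsor reduces to $\tE_6$ by \eqref{table} and Hilbert's Theorem 90.

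For $(\tE_8,3)$, the torsor reduces to $(\tE_6\times SL_3)/\mu_3$. After one cube root it lifts to $\tE_6\times SL_3$. By the proof of Theorem \ref{splitting}, the twisted factor of type $\tE_6$ over $K$ contains a subgroup isogenous to $R_{L/K}SL_1(D)$, with $L$ cubic \'etale and $D$ an Azumaya $L$-algebra of degree $3$. Choose $b\in L$ whose cube root splits $D$. There is a $K$-basis of $L$ consisting of cubes, and we adjoin the cube roots of the three coordinates of $b$ in such a basis. Now $D$ is split, so the twisted group of type $\tE_6$ is isotropic. Its torsor reduces to a proper Levi subgroup of the simply connected group $\tE_6$. As $3$ is not a torsion prime of such a subgroup, the torsor is trivial.
\end{proof}

\section{Exceptional groups}

In this section $\pi_1(G)$ has no $p$-torsion, and the root system of $G$ and the prime $p$ form one of the eight pairs of Proposition \ref{roots}. In type $\tE_8$ we take $G$ semisimple. We write $R=R_1$ and $\bar R=\Ch(U_1)$. By Theorem \ref{splitting}, $Y_1$ is split.

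We use the following computations of Schubert calculus, which do not depend on the field; see \cite{Kac} and \cite[\S\S1, 3]{KN}. In the first seven cases $\Ch(G)=\Fp[z]/(z^p)$ with $\deg z=p+1$. For $(\tE_8,3)$,
$$\Ch(G)=\mathbb{F}_3[z,z']/(z^3,z'^3),\qquad \deg z=4,\quad\deg z'=10.$$
In that case $I$ has two minimal generators of degree at most $4$, one of degree $2$ and one of degree $4$. Moreover some $f\in CH^4(BT)$ restricts on $\Fl$ to three times a lift of $z$.

We also use the operation $P^1$ on mod $p$ Chow groups of smooth schemes in characteristic $p$ \cite{Pri2}. It is a natural derivation that raises divisor classes to the $p$th power. For $(\tE_8,3)$ there are coordinates in which $q=\frac12\sum x_i^2$ in $S$. Then $P^1q=\sum x_i^4$ is irreducible, so it is not a multiple of $q$. Hence $q$ and $P^1q$ generate $I$ in degrees at most $4$.

\begin{proposition}\label{exceptional}
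Under these hypotheses, $Y_1$ is multiplicatively split.
\end{proposition}
\begin{proof}
\emph{Step 1: a cycle of degree one.} After a separable extension of $\Fp(X)$ of degree prime to $p$, the Tits algebras of the generic torsor vanish, and its adjoint torsor lifts to the simply connected group. Proposition \ref{roots} gives a closed point of the generic fiber of $Y_0$ whose residue field embeds in a field obtained from a prime-to-$p$ separable extension $L$ by adjoining one $p$th root, or four for $(\tE_8,3)$. Let $V\subset Y_0$ be its closure and put $W=\rho(V)$. Then $\Fp(W)=\Fp(X)\Fp(V)^p$ is contained in $L$. So $W$ has degree prime to $p$ over $X$, and $V$ has degree $p^n$ over $W$, where $n\leq1$, or $n\leq4$ for $(\tE_8,3)$. Dividing $[V]$ and $[W]$ by the degree of $W$, we get classes $v\in S$ and $w\in R$ with $\pi_*w=1$.

A correspondence $\sigma\in\Ch(Y_0\times_XY_0)$ acts on $S$ by $\sigma(x)=\mathrm{pr}_{1*}(\sigma\cdot\mathrm{pr}_2^*x)$. It acts on $R$ through its base change $\Phi^*\sigma$. Both actions respect composition. Taking relative Schubert classes for $\sigma$ shows that every element of $C$ has a lift of the form $\sigma(w)$.

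For homogeneous $\sigma_1,\ldots,\sigma_j$, put $d=\sum\deg\sigma_i-\dim\Fl$. We claim that
\begin{equation}\label{key}
\pi_*\bigl(\sigma_1(w)\cdots\sigma_j(w)\bigr)=p^{d-jn}\,\pi_*\bigl(\sigma_1(v)\cdots\sigma_j(v)\bigr)\qquad\text{if }d\geq jn.
\end{equation}
Multiply the $\sigma_i$ along their common first factor and integrate over that factor. This gives a class $\theta$ of degree $d$ on the $j$-fold fiber power of $Y_0$. The two push-forwards in \eqref{key} are those of $\Phi^*\theta\cdot(w\times\cdots\times w)$ and $\theta\cdot(v\times\cdots\times v)$. To compute them, approximate $BG$ by $U^j/G$, which is smooth over $X^j$. The fiber powers of $Y_0$ and $Y_1$ are then the base changes of the absolute powers $Y_0^j$ and $Y_1^j$. The base changes of $V^j$ and $W^j$ are reduced, and each component of the first has degree $p^{jn}$ over its image in the second. Lemma \ref{bott} now gives \eqref{key}.

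\emph{Step 2: $\Phi^*I=0$.} We use induction on the degree $d$. For $h\in I$ of degree $d$, Lemma \ref{LH} gives $\Phi^*h\in A$. So $\Phi^*h=\pi_*(\Phi^*h\cdot w)$, which vanishes for $d>n$ by Lemma \ref{bott}. Degree one is covered by \eqref{degone}. For $(\tE_8,3)$, equation \eqref{degtwo} gives $\Phi^*q=0$ in $R$, and then $\Phi^*P^1q=0$.

\emph{Step 3: a retraction onto $A$.} By Step 2 and Lemmas \ref{kac} and \ref{LH}, $R$ is free over $A\otimes S/I$. Hence $\bar R$ is free over $A$, with $\bar R/A^{>0}\bar R=\Ch(G)$. Choose $h\in S$ that is nonzero in the top degree of $S/I$. By Poincar\'e duality in $C$, there is a $\sigma_0$ such that $w'=\Phi^*h\cdot\sigma_0(w)$ has $\pi_*w'=1$. Put $v'=h\,\sigma_0(v)$; thus $w'$ and $v'$ are the images of $w$ and $v$ under the same correspondence. Since $S^{>0}w'=0$, we get an $A$-linear map
$$\epsilon:\bar R\to A,\qquad\epsilon(x)=\pi_*(w'x),\qquad\epsilon(1)=1.$$

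We have $\Ch(U_1\times_XU_1)=\bar R\otimes_A\bar R$. Let $\delta:U_1\times_XU_1\to G$ send $(e,eg)$ to $g$. By Nakayama's lemma, $\delta^*\Ch(G)$ generates $\bar R\otimes_A\bar R$ over the first factor. Restricting to the diagonal, we see that every $y\in\bar R$ satisfies
\begin{equation}\label{coaction}
1\otimes y=y\otimes1+\sum(y_i\otimes1)\,\delta^*z_i
\end{equation}
for some $y_i\in\bar R$ and $z_i\in\Ch^{>0}(G)$. All $z_i^p$ vanish. Hence $1\otimes y^p=y^p\otimes1$, and so $y^p=\epsilon(y^p)$.

\emph{Step 4: lifting the generators.} Lift a generator of $\Ch(G)$ of degree $b$ to $y=\sigma(w)$. In $\bar R$ we have $y^p=\pi_*(w'y^p)$. By \eqref{key} this vanishes when $pb>(p+1)n$. That covers every generator except $z$ in the case $(\tE_8,3)$.

In the remaining case, choose a lift $y\in\bar R^4$ of $z$ with $\epsilon(y)=0$. As $\Ch^i(G)=0$ for $0<i<4$, equation \eqref{coaction} reads $1\otimes y-y\otimes1=\delta^*z$. There is a combination $\sigma$ of relative Schubert classes with image $\delta^*z$ in $\bar R\otimes_A\bar R$. Let $\sigma^2$ be its square for the intersection product. In $\bar R$,
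$$\sigma(w')=-y,\qquad\sigma^2(w')=y^2+\epsilon(y^2).$$
Therefore \eqref{key} gives
\begin{equation}\label{cube}
-y^3=\pi_*\bigl(w'\cdot\sigma(w')\cdot\sigma^2(w')\bigr)=3^{12-3n}\pi_*\bigl(v'\cdot\sigma(v')\cdot\sigma^2(v')\bigr).
\end{equation}
This vanishes if $n<4$. Suppose that $n=4$. We show that $\sigma(v')=0$.

Write $\sigma(v')=\tau(v)$, where $\tau$ is a correspondence of degree $4$, and lift $\tau$ to $\Z_{(3)}$-coefficients. We have $\rho_*v=81w$ and $(\rho\times\rho)^*\Phi^*\tau=81\tau$. The projection formula gives $81\rho^*\tau(w)=81\tau(v)$. As $CH^*(BT)$ is torsion-free, $\tau(v)=\rho^*\tau(w)$. It is thus enough to prove that $\rho^*:R^4\to S^4$ is zero.

This map factors through $\bar R^4$, which is spanned by $A^4$ and any lift of $z$. For the integral class $f$ chosen above, Step 2 gives $\Phi^*f=3y'$, and $y'$ lifts $z$. Then $3\rho^*y'=81f$, so $\rho^*y'$ vanishes modulo $3$. Finally, the integral $\cW$-invariants of degrees $4$ and $6$ are the multiples of $q^2$ and $q^3$. If some $a\in A^4$ restricted to $q^2$ in $S$, then $P^1a\in A^6$ would restrict to $2qP^1q$, which is not a multiple of $q^3$. Hence $\rho^*A^4=0$, and $y^3=0$ by \eqref{cube}.

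\emph{Step 5: conclusion.} By Steps 3 and 4, $\bar R\cong A\otimes\Ch(G)$ as $A$-algebras. So there is a graded $A$-algebra homomorphism $\epsilon':R\to A$ that kills $S^{>0}$. The ring homomorphism
$$\Ch(Y_0\times_XY_0)\xrightarrow{\ \Phi^*\ }R\otimes_AR\xrightarrow{\ \epsilon'\otimes1\ }R$$
factors through $\Ch(Y_0\times_XY_0)/(\mathrm{pr}_1^*S^{>0})=C$. This is the required section of $S$-algebras.
\end{proof}

\section{Spin groups}

Let $p=2$ and $l\geq4$. We first derive some identities for the connected group of similitudes $GSO_{2l}$, and then pull them back to spin groups.

Let $G=GSO_{2l}$. Over $X$ there is a vector bundle $\cV$ of rank $2l$ with a quadratic form $Q$ valued in a line bundle $\cL$. Put $\lambda=c_1(\cL)$. The weights of $\cV$ are $\chi_i$ and $\lambda-\chi_i$ for $1\leq i\leq l$, where the $\chi_i$ are the Chern roots of the tautological maximal totally singular subbundle on $Y_0$. We write $c_j(\chi)$ for their elementary symmetric functions.

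On $\Fl$ we have $c_j(\chi)=2\bar e_j$, where $\bar e_j$ is, up to sign, a special Schubert class of the maximal orthogonal Grassmannian. From the Chow ring of that Grassmannian \cite[\S86]{EKM} and the flag bundle formula,
\begin{equation}\label{presentation}
C=\mathbb{F}_2[\chi_1,\ldots,\chi_l,\ \bar e_j\ (j\text{ odd},\ j<l)]\big/\bigl(c_1(\chi),\ldots,c_l(\chi),\ \bar e_j^{\,q_j}\bigr),
\end{equation}
where $q_j$ is the least power of $2$ with $jq_j\geq l$.

The polar form of $Q$ is alternating. Let $Z\to X$ be its Lagrangian Grassmannian bundle, with tautological bundle $\cU$, and put $u=c_1(\cU)$. Since $Z\to X$ is Zariski locally trivial, $CH^*(X)\to CH^*(Z)$ is split injective. The form $Q$ is additive on $\cU$, so it defines a linear map
$$\ell:F^*\cU\to\cL.$$
The zero scheme of $\ell$ is $Z_+\sqcup Z_-$, the two families of maximal totally singular subspaces. Each is irreducible of codimension $l$. The subspaces with weights $\chi_1,\ldots,\chi_l$ and $\chi_1,\ldots,\chi_{l-1},\lambda-\chi_l$ give maps $s_\pm:BT\to Z_\pm\subset Z$ over $X$. The normal bundle of $Z_\pm$ is $F^*\cU^\vee\otimes\cL$, so modulo $2$ the map $(s_+^*,s_-^*)$ sends
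\begin{equation}\label{fixed}
[Z_+]\mapsto(\lambda^l,0),\qquad[Z_-]\mapsto(0,\lambda^l),\qquad u\mapsto(c_1(\chi),c_1(\chi)+\lambda).
\end{equation}

\begin{lemma}\label{detect}
For $G=GSO_{2l}$, the ring $CH^*(Z)$ is torsion-free and $(s_+^*,s_-^*):\Ch(Z)\to S\times S$ is injective.
\end{lemma}
\begin{proof}
We may replace $Z$ by the bundle of complete flags in $\cU$. Its Chow ring is the $T$-equivariant Chow ring of $GSp_{2l}/GSO_{2l}$. Now $GSp_{2l}/GO_{2l}$ is the affine space of quadratic forms $\sum(a_ix_i^2+x_iy_i+b_iy_i^2)$ with the given polar form, and $GSp_{2l}/GSO_{2l}$ is its Arf cover
$$s^2+s=\sum a_ib_i.$$
The torus acts linearly on $a,b$ and fixes $s$. The locus $a=0$ consists of two affine spaces, corresponding to $Z_\pm$. Its complement is an affine bundle over $(\mathbb{A}^l\setminus0)\times\mathbb{A}^1$, by forgetting $b$. Since $[Z_+]+[Z_-]$ is the class $e=\prod(\lambda-2\chi_i)$, the localization sequence shows that $1$ and $[Z_+]$ generate the Chow ring over $CH^*(BT)$. At the two fixed points $a=b=0$ they restrict to $(1,1)$ and $(e,0)$. These are independent over $CH^*(BT)$, and also modulo $2$. Up to an automorphism of $T$, the two restrictions are $s_\pm^*$.
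\end{proof}

Put $t_i=\Phi^*\chi_i$. On $Y_1$ the letter $\lambda$ denotes the class pulled back from $X$, so that $\Phi^*\lambda=2\lambda$.

\begin{lemma}\label{relations}
For $G=GSO_{2l}$ there are classes $e_j\in CH^j(Y_1)_{(2)}$, $j\geq1$, with $c_j(t)=2e_j$ and $e_j=0$ for $j>l$. There are also $\kappa_0\in A^2$ and $\eta\in A^l$ such that, in $R_1$,
$$e_1^2=e_2+\lambda e_1+\kappa_0,\qquad e_j^2=e_{2j}+\lambda e_{2j-1}\quad(j\geq2),\qquad\sum_{j=1}^le_j\lambda^{l-j}=\eta.$$
In $\Ch(Z)$ we have $\kappa_0=u^2+\lambda u$ and $[Z_-]=\lambda^{l-1}u+\eta$.
\end{lemma}
\begin{proof}
The torsion of $\pi_1(G)$ has order $2$, so $Y_1$ is split by Theorem \ref{splitting}. By Lemmas \ref{LH} and \ref{detect}, $CH^*(Y_1)_{(2)}$ is torsion-free and $A\to S$ is injective. A nonzero element of least degree in $\Phi^*I$ would lie in $A$ and be killed by $\rho^*$. Hence $\Phi^*I=0$, which gives the $e_j$.

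Consider the identity $\prod(1+t_i)(1+2\lambda-t_i)=F^*c(\cV)$. With $e_0=0$, we have
$$c_j(2\lambda-t)\equiv(-1)^j2e_j+4(l-j+1)\lambda e_{j-1}+\tbinom lj(2\lambda)^j\pmod 8.$$
So the part of degree $2j$ of the left side is $4(e_j^2+e_{2j}+\lambda e_{2j-1})$ modulo $8$, with an extra term $4\binom l2\lambda^2$ when $j=1$. On the right side it is $4^jc_{2j}(\cV)$. Dividing by $4$ gives the first two relations.

The polynomial $\prod(2\chi_i-\lambda)$ is $\cW$-invariant, and its image under $\Phi^*$ is $2^l\prod(t_i-\lambda)$. As there is no torsion, all $\partial_\alpha$ kill
$$\sum_{j=1}^le_j(-\lambda)^{l-j}=\tfrac12\Bigl(\prod(t_i-\lambda)-(-\lambda)^l\Bigr).$$
Its reduction $\eta$ lies in $A$ by Lemma \ref{LH}.

Finally $\rho^*e_j=2^{j-1}c_j(\chi)$. So $\kappa_0$ and $\eta$ restrict in $S$ to $c_1(\chi)^2+\lambda c_1(\chi)$ and $\lambda^{l-1}c_1(\chi)$. The identities on $Z$ follow from \eqref{fixed} and Lemma \ref{detect}.
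\end{proof}

\begin{proposition}\label{spin}
Let $p=2$, and let the derived group of $G$ be $Spin_{2l}$ or $Spin_{2l-1}$. Then $Y_1$ is multiplicatively split.
\end{proposition}
\begin{proof}
Suppose that $G\subset G^\sharp$, compatibly with tori and Borel subgroups, and that $C=C^\sharp\otimes_{S^\sharp}S$. Then a multiplicative splitting for $G^\sharp$ gives one for $G$. We use this twice. First, we may enlarge $Spin_{2l-1}$ to $Spin_{2l}$, keeping the central torus. The two flag varieties are flag bundles over the same orthogonal Grassmannian, and $S$ and $C$ are obtained from $S^\sharp$ and $C^\sharp$ by killing the last weight of the vector representation. Second, we may replace $G$ by $(G\times T)/Z(G)$, where $Z(G)$ is the center. So we assume that the derived group is $Spin_{2l}$ and that the center is a torus.

Extend the vector representation to $G\to GSO_{2l}$, and pull back the notation, the formulas \eqref{fixed}, and the identities of Lemma \ref{relations}. Modulo $2$, the character $\lambda$ is the difference of the last two simple roots. The root lattice is a direct summand of $X^*(T)$, so $\lambda\neq0$ in $S$. Extend the half-spin weight to a character $\omega$ of $T$. Then
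$$c_1(\chi)=2\omega+\gamma$$
for a character $\gamma$ of $G$, which we regard as a class on $X$.

On $Z^\circ=Z\setminus(Z_+\cup Z_-)$, the kernel $\cU_0$ of $\ell$ is a subbundle of $F^*\cV$ of rank $l-1$. It is totally singular, since the restriction of $F^*Q$ to $F^*\cU$ is $\ell^2$. It lies in a unique maximal totally singular subbundle $\cU_+$ of the family $+$. The flag $\cU_0\subset\cU_+$ defines a morphism
$$\psi:Z^\circ\to U/P$$
over $F:X\to X$, where $P$ is the corresponding parabolic subgroup.

Let $v_1,\ldots,v_l$ be a basis of $\cU$ at the generic point of $Z$. There $\psi$ is defined over the subfield generated by all squares and the $l-1$ ratios $Q(v_i)/Q(v_1)$. Hence $\psi^*$ vanishes on $\Omega^l$. It therefore vanishes on $\nu(l)$ and on $\Ch^l(U/P)$.

We have $c_1(\cU_0)=2u-\lambda$. In the plane bundle $\cU_0^\perp/\cU_0$, the line $\cU_+/\cU_0$ is singular, while $F^*\cU/\cU_0\cong\cL$ is nowhere singular. These lines are thus complementary, and they pair perfectly into $\cL^2$. So $\cU_+/\cU_0\cong\cL$, and
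$$2u=c_1(\cU_+)=2\psi^*\omega+2\gamma.$$
As $\mathrm{Pic}(Z^\circ)=X^*(G)\oplus\Z u$ is torsion-free, $\psi^*\omega$ is the restriction of $\zeta=u-\gamma$. Modulo $2$, both $\zeta$ and $\lambda$ are therefore in the image of $\psi^*$.

It follows that $g(\zeta,\lambda)$ vanishes in $\Ch(Z^\circ)$ for every binary form $g$ of degree $l$. So it is an $\mathbb{F}_2$-linear combination of $[Z_+]$ and $[Z_-]$. Since $(s_+^*\zeta,s_-^*\zeta)=(0,\lambda)$ and $\lambda\neq0$, the formulas \eqref{fixed} give
$$g(\zeta,\lambda)=g(0,1)[Z_+]+g(1,1)[Z_-]\quad\text{in }\Ch(Z).$$
Put $\kappa=\kappa_0+\gamma^2+\lambda\gamma\in A$, which equals $\zeta(\zeta+\lambda)$ on $Z$. Take for $g$ first $\zeta\lambda^{l-1}$, and then the multiples of $\zeta(\zeta+\lambda)$. As $A\to\Ch(Z)$ is injective, we obtain in $A$
\begin{equation}\label{vanish}
\eta=\gamma\lambda^{l-1},\qquad\kappa^a\lambda^b=0\quad\text{for }a\geq1,\ 2a+b\geq l.
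\end{equation}

Now define lifts of the $\bar e_j$ to $R_1$ by
$$\hat e_j=\gamma\lambda^{j-1}+\sum_{i=1}^je_i\lambda^{j-i}.$$
Lemma \ref{relations} and \eqref{vanish} give $\hat e_j^2=\hat e_{2j}+\kappa\lambda^{2j-2}$, and $\hat e_j=0$ for $j\geq l$. Thus $\hat e_j^{\,q_j}$ is a sum of monomials $\kappa^a\lambda^b$ with $a\geq1$ and $2a+b=jq_j\geq l$. It vanishes by \eqref{vanish}. By \eqref{presentation}, the assignments $\chi_i\mapsto t_i$ and $\bar e_j\mapsto\hat e_j$, for odd $j<l$, define a ring section $C\to R_1$.

The group $CH^1(Y_1)_{(2)}$ is torsion-free and $2e_1=2\Phi^*\omega+2\gamma$, so $\hat e_1=\Phi^*\omega$. The ring $S$ is generated by the $\chi_i$, by $\omega$, and by characters of $G$. The last of these vanish in both $C$ and $R_1$. Hence the section is a map of $S$-algebras.
\end{proof}

\section{Motivic cohomology of $BG_{(r)}$}

\begin{theorem}\label{main}
Let $G$ be a split reductive group over a field $k$ of characteristic $p>0$, and let $r\geq1$. An isomorphism \eqref{formula} of bigraded $H(BG)$-algebras exists if and only if $\pi_1(G)$ has no element of order $p^r$ and, when $p^r=2$, $G$ has no simple factor of type $\tE_7$ or $\tE_8$. In that case $H(BG_{(r)})$ is described by Proposition \ref{EM}.
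\end{theorem}
\begin{proof}
Assume that the conditions hold. The group $G$ is defined over $\Fp$, and by Proposition \ref{EM} it is enough to show that $Y_r$ is multiplicatively split. If $r\geq2$, then $p^{r-1}$ kills the $p$-primary torsion of $\pi_1(G)$. Theorem \ref{splitting} shows that $Y_{r-1}$ is split, and Corollary \ref{onemore} applies.

Let $r=1$, so that $\pi_1(G)$ has no $p$-torsion. For each simple factor, consider the quotient of $G$ by the other simple factors; in type $\tE_8$, divide by the center as well. These quotients again have no $p$-torsion in their fundamental groups. For each of them $Y_1$ is multiplicatively split. Indeed, if $p$ is not a torsion prime, then $Y_0$ is split and Corollary \ref{onemore} applies. Otherwise we are in the case of Proposition \ref{exceptional} or Proposition \ref{spin}. Since $\Fl$ is the product of their flag varieties, the sections multiply to a ring section $C\to R_1$. The characters of their maximal tori span $S^1$ modulo $I^1$. By \eqref{degone}, the section is a map of $S$-algebras.

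For the converse, suppose first that $\pi_1(G)$ has an element of order $p^r$. We compare the classes of degree $2$ and weight $1$, modulo nilpotent ones. On the right side of \eqref{formula} these classes form $\Ch^1(BG)\oplus\Ch^1(G)$, and the second summand is nilpotent. The quotient has dimension at most the rank of $\pi_1(G)$.

On the left side, let $\chi\in X^*(T)$ take values in $p^r\Z$ on all coroots. The line bundle of $\chi$ on $\Fl$ is then a pullback under $F^r$. This gives it a second $G_{(r)}$-linearization, for which $T_{(r)}$ acts trivially at the base point. The two linearizations differ by a character of $G_{(r)}$ that extends $\chi|_{T_{(r)}}$. So the image of $\Ch^1(BG_{(r)})$ in the reduced ring $\Ch(BT_{(r)})=S$ contains the image of
$$\mathrm{Hom}(\pi_1(G),\Z/p^r)\to\mathrm{Hom}(\pi_1(G),\Fp).$$
The latter has dimension greater than the rank of $\pi_1(G)$. Hence the two sides of \eqref{formula} are not isomorphic as bigraded rings.

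Suppose finally that $p^r=2$, that $\pi_1(G)$ has no $2$-torsion, and that $G$ has a simple factor $G'$ of type $\tE_7$ or $\tE_8$. This factor is simply connected. The ring $S$ surjects onto the corresponding ring for the simply connected cover of the derived group, so some $f\in I$ of degree $2$ restricts to the invariant $q$ of $G'$. By Theorem \ref{splitting}, equation \eqref{degone} and Lemma \ref{LH}, the class $a=\Phi^*f$ lies in $\Ch^2(BG)$. It vanishes in $\Ch(BG_{(1)})=R_1/S^{>0}R_1$. On the other hand $4/n_{G'}$ is a $2$-adic unit. By \eqref{degtwo}, $a$ restricts to the generator of $\Ch^2(BG')$, which is nonzero over every field. Thus $H(BG)\to H(BG_{(1)})$ is not injective, and \eqref{formula} fails even as a statement about $H(BG)$-modules.
\end{proof}

\end{document}
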